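\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[An elementary construction of the canonical real structure]
{An elementary construction of the canonical real structure on wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group and let $\sigma$ be the
conjugation with respect to its split real form. Akhiezer and
Cupit-Foutou showed that, for a self-normalizing spherical subgroup $H$,
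the space $G/H$ and its wonderful embedding each carry exactly one
$\sigma$-equivariant real structure. Their argument depends on Losev's
uniqueness theorem. We give a direct proof by a computation in the Lie
algebra of $G$, with no use of Luna-Vust invariants, moduli schemes or
classifications of spherical subgroups.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

By a real structure on a complex algebraic variety $X$ we mean an
involution $\mu$ which is a morphism from $X$ to the complex conjugate
variety $\bar X$. Let $G$ be a connected complex reductive group and let
$\sigma$ be an anti-holomorphic involutive automorphism of $G$ whose
fixed points form a split real form. If $G$ acts on $X$, then $\mu$ is
called $\sigma$-equivariant, or canonical, when
$$
\mu(g\cdot x)=\sigma(g)\cdot\mu(x)\qquad (g\in G,\ x\in X).
$$

The main theorem of D. Akhiezer and S. Cupit-Foutou (\cite{ACF},
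Section 4) says that such a structure exists and is unique on $G/H$ and on
its wonderful embedding, provided $H$ is spherical and self-normalizing.
The hard point is that a spherical subgroup $H$ is conjugate to
$\sigma(H)$. In \cite{ACF} this is deduced from I. Losev's theorem
\cite{Lo}, by which a spherical homogeneous space is determined by its
Luna-Vust invariants. The extension to other fields in \cite{Bo} rests on
the same theorem.

Losev's proof involves the classification of affine spherical homogeneous
spaces. R. Avdeev and S. Cupit-Foutou \cite{AvCF} avoid this
classification by computing the tangent space of the Alexeev-Brion moduli
scheme at its torus fixed point, which turns out to be multiplicity free.
M. Borovoi and G. Gagliardi \cite{BG} find Galois fixed points in torus
orbits of this scheme. Their results imply that every spherical subgroup
has a $\sigma$-stable conjugate.

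The aim of this note is to prove the last statement directly. The theorem
of \cite{ACF} then follows in a few lines. We write the Lie algebra of $H$
as the graph of a linear map $\varphi$ and compare $\varphi$ with its
complex conjugate. If the two differ, they differ in one of a few
distinguished coefficients. A maximal torus rescales these coefficients
independently, and so all of them can be made real.

Several ingredients are borrowed. The normalization of $H$ is the local
structure theorem of M. Brion, D. Luna and Th. Vust \cite{BLV}, whose short
proof is included in the appendix. The description of the Lie algebra as a
graph, and the study of the angles between the weights of $\varphi$, go
back to M. Brion \cite{Br}; see also \cite{KS}. The overall plan is a Lie
algebra version of the one in \cite{AvCF} and \cite{BG}. What makes it
short is that the lowest term in the difference of two graphs defines an
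invariant symmetric bilinear form on a nilradical, from which the required
facts can be read off. For nilradicals of Borel subalgebras, such forms
were studied together with first cohomology by G. Leger and E. Luks
\cite{LL}.

The map $\varphi$ is introduced in Section~\ref{setup}. In
Sections~\ref{cocycles} and~\ref{comparison} we obtain two inequalities
between weights (Propositions~\ref{obtuse} and~\ref{difference}). They
yield a $\sigma$-stable conjugate of $H$ (Theorem~\ref{stable}) and then
the canonical real structure on $G/H$ (Theorem~\ref{homogeneous}) and on
its wonderful embedding (Theorem~\ref{wonderful}).

\section{Spherical subgroups and wonderful varieties}\label{setup}

Fix a maximal torus $T\subset G$ such that
$\overline{\chi\circ\sigma}=\chi$ for all characters $\chi$ of $T$, and a
Borel subgroup $B\supset T$. Every algebraic subgroup of $T$ is an
intersection of kernels of characters, hence is $\sigma$-stable. For each
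positive root $\beta$ choose the usual $\mathfrak{sl}_2$-triple
$e_\beta,h_\beta,f_\beta$ so that it is fixed by $\sigma$. Choose a
non-degenerate invariant symmetric form $(\ ,\ )$ on $\fg$ which is
rational and positive definite on the cocharacters of $T$. We use it to
identify $\ft$ with $\ft^*$.

An algebraic subgroup $H\subset G$ is \textsl{spherical} if $B$ has an
open orbit in $G/H$. A smooth complete equivariant embedding of $G/H$ is
\textsl{wonderful} if its boundary is a divisor with simple normal
crossings and the orbit closures are exactly the partial intersections of
the boundary components. Such an embedding exists when $H$ is spherical
and self-normalizing (\cite{K}). The only result on spherical varieties
that our proofs take for granted is the following standard one. It is
needed only in Theorem~\ref{wonderful}.

\begin{proposition}[see \cite{Lu} or \cite{Ti}, \S\,30]\label{unique}
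If $\iota:G/H\to X$ and $\iota':G/H\to X'$ are wonderful embeddings of the
same homogeneous space, then there is a $G$-isomorphism $\mu:X\to X'$ with
$\mu\circ\iota=\iota'$.
\end{proposition}

Let $\xi\in\ft$ be a dominant weight, $L\subset G$ its centralizer, and
$P=LB$ the corresponding parabolic subgroup. We say that $H$ is
\textsl{adapted} to $\xi$ if
$$
BH\ \text{is open in}\ G,\qquad (\xi,\fh)=0,\qquad
(L,L)\subset P\cap H\subset L .
$$
These conditions are preserved when $H$ is conjugated by $T$.
Proposition~\ref{local} in the appendix reduces our problem to adapted
subgroups, and we assume until Section~\ref{canonical} that $H$ is adapted
to $\xi$.

Let $R$ be the set of roots $\beta$ with $(\beta,\xi)>0$. Let $\fn$ and
$\fn^-$ be spanned by the $e_\beta$ and by the $f_\beta$ respectively,
where $\beta\in R$. Put $\ft_0=\ft\cap\fh$, let $\fa$ be the orthogonal
complement of $\ft_0$ in $\ft$, and put
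$$
\fl_0=\fp\cap\fh=\ft_0+[\fl,\fl],\qquad \fh_0=\fl_0+\fn^- .
$$
Both $\ft_0$ and $\fa$ are Lie algebras of subtori, and $\xi\in\fa$. The
subalgebra $\fh_0$ contains all negative root vectors and is orthogonal to
$\fa+\fn^-$. The roots of $L$ are orthogonal to $\fa$. We will often use
the following consequence. If $\gamma\in\fa$ is a non-zero sum of positive
roots, then $(\alpha,\gamma)>0$ for some simple root $\alpha$, and every
such $\alpha$ lies in $R$ and in the support of $\gamma$.

Denote by $M$ the space of linear maps $\fg\to(\fa+\fn)\cap\xi^\perp$
which vanish on $\fp$ and commute with ${\rm ad}\,\ft_0$. The product of
any two such maps is zero. The torus $T$ acts on $M$ by conjugation, and we
write $\varphi=\sum\varphi_\gamma$ for the weight decomposition of
$\varphi\in M$. Each weight of $M$ lies in $\fa$ and is a sum of one or two
elements of $R$.

Call $\varphi\in M$ a \textsl{deformation} if $(1+\varphi)\fh_0$ is a
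subalgebra. As $1-\varphi$ is the inverse of $1+\varphi$, this means that
\begin{equation}\label{subalgebra}
(1-\varphi)[x+\varphi x,\,y+\varphi y]\in\fh_0\qquad(x,y\in\fh_0).
\end{equation}
Since $\fh_0$ is $T$-stable, we may substitute
$\varphi=\sum\varphi_\gamma$ and keep only the terms of any given total
weight in \eqref{subalgebra}.

Both $\fh$ and $\fh_0$ are complements of $\fa+\fn$ in $\fg$ which contain
$\fl_0$, are stable under $\ft_0$, and are orthogonal to $\xi$. Therefore
$$
\fh=(1+\varphi)\fh_0
$$
for a unique deformation $\varphi$. Conjugating $H$ by $a\in T$ multiplies
$\varphi_\gamma$ by $\gamma(a)$.

Let $\alpha$ be a simple root. Among its multiples, only $\alpha$ and
$2\alpha$ can be weights of $M$, and $\varphi_\alpha,\varphi_{2\alpha}$
kill $f_\beta$ for $\beta\ne\alpha$. Let $J$ be the set of simple roots
$\alpha$ with $\varphi_\alpha+\varphi_{2\alpha}\neq0$. Then
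$J\subset\fa$. For $\alpha\in J$ we write $e,h,f$ for
$e_\alpha,h_\alpha,f_\alpha$ and put
\begin{equation}\label{F}
F=f+\varphi_\alpha f+\varphi_{2\alpha}f=f+t+qe .
\end{equation}
Here $t\in\fa\cap\xi^\perp$ and $q\in\C$ are not both zero.

\begin{lemma}\label{rankone}
For each $\alpha\in J$ there is $z\in\C^*$ such that $zt$ and $z^2q$ are
real. In other words, $z\varphi_\alpha$ and $z^2\varphi_{2\alpha}$ commute
with $\sigma$.
\end{lemma}

\begin{proof}
Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to
$\alpha$, with Levi quotient $L_\alpha$. The image of $H\cap P_\alpha$ in
$L_\alpha$ has Lie algebra $\ft_0+\C F$. Its intersection with the
algebraic subalgebra $\fa+\C e+\C f$ is $\C F$. Thus $\C F$ is the Lie
algebra of a torus or of a unipotent group. Hence, for some $z\ne0$, all
eigenvalues of $zF$ in rational representations of $L_\alpha$ are real.

Write $t=bh+t'$ with $t'$ central in $\fl_\alpha$. The characters of
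$L_\alpha$ show that $zt'$ is real, and then $(\xi,t)=0$ shows that $zb$ is
real. The adjoint representation shows that $z^2(b^2+q)$ is real.
\end{proof}

\section{Cocycles and invariant forms}\label{cocycles}

A \textsl{cocycle} is a non-zero weight vector $c\in M$ satisfying the
linearization of \eqref{subalgebra}, namely
\begin{equation}\label{cocycle}
c[x,y]\equiv[cx,y]+[x,cy]\pmod{\fh_0}\qquad(x,y\in\fh_0).
\end{equation}
Let $\Gamma$ be the set of those weights of cocycles which are not
multiples of simple roots. To any $c\in M$ we attach the symmetric form
$$
s_c(x,y)=(cx,y)+(x,cy)\qquad(x,y\in\fn^-).
$$
If $c$ has weight $\gamma$, then $s_c(f_\beta,f_{\beta'})=0$ unless
$\beta+\beta'=\gamma$.

\begin{lemma}\label{form}
Let $c$ be a cocycle of weight $\gamma\in\Gamma$, put $s=s_c$, and let
$\alpha\in R$ be a simple root in the support of $\gamma$.
\smallbreak\noindent
{\rm(i)}\enspace The form $s$ is $\fh_0$-invariant.
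\smallbreak\noindent
{\rm(ii)}\enspace We have $\gamma-\alpha\in R$ and
$s(f_\alpha,f_{\gamma-\alpha})\ne0$. The root $\gamma-\alpha$ is the lowest
one in its $\alpha$-string.
\smallbreak\noindent
{\rm(iii)}\enspace If $\gamma$ is not a root, then
$(\alpha,\gamma-\alpha)=0$, and the orthogonal projections of $\alpha$ and
$\gamma-\alpha$ to $\fa$ are positive multiples of $\gamma$.
\smallbreak\noindent
{\rm(iv)}\enspace If $(\alpha,\gamma)>0$ and the $\alpha$-strings through
two roots $\beta,\beta'$ lie in $R$, then $s(f_\beta,f_{\beta'})=0$.
\end{lemma}

\begin{proof}
(i) For $x\in\fh_0$ and $y\in\fn^-$, relation \eqref{cocycle} gives
\begin{equation}\label{invariance}
s([x,y],y)=([cx,y],y)+([x,cy],y)+([x,y],cy)=0 .
\end{equation}
Now polarize in $y$.

\smallskip
(ii) Take $x=f_\beta$ and $y=f_{\beta'}$ with $\beta,\beta'\in R$. Pairing
\eqref{cocycle} with $\eta\in\fa$, we get
\begin{equation}\label{eta}
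(\eta,c[x,y])=(\beta',\eta)(cx,y)-(\beta,\eta)(x,cy).
\end{equation}
For $\eta=\xi$ the left-hand side vanishes, whence
\begin{equation}\label{recover}
(cx,y)=\frac{(\beta,\xi)}{(\beta+\beta',\xi)}\,s(x,y).
\end{equation}

Suppose that $s=0$. By \eqref{recover}, $c$ takes values in $\fa$. Since
$\gamma$ is not simple, $c$ then kills $f_\beta$ for all simple $\beta$.
These vectors and $\fl_0$ generate $\fh_0$, and the kernel of $c$ in
$\fh_0$ is a subalgebra by \eqref{cocycle}. So $c=0$, a contradiction.

Thus $s(f_\beta,f_{\beta'})\ne0$ for some $\beta,\beta'$ with sum $\gamma$.
One of them, say $\beta$, has $\alpha$ in its support, so $f_\beta$ lies in
the ideal of $\fh_0$ generated by $f_\alpha$. The kernel of $s$ is an ideal
by (i), hence it does not contain $f_\alpha$. This means that
$\gamma-\alpha\in R$ and $s(f_\alpha,f_{\gamma-\alpha})\ne0$.

The support of $\gamma$ is not $\{\alpha\}$. So if $\gamma-2\alpha$ were a
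root, it would be positive, and \eqref{invariance} would fail for
$x=f_{\gamma-2\alpha}$, $y=f_\alpha$.

\smallskip
(iii) By (ii), the $\alpha$-string through $\gamma-\alpha$ has a single
element, so $(\alpha,\gamma-\alpha)=0$. For $\beta=\alpha$ and
$\beta'=\gamma-\alpha$ the left-hand side of \eqref{eta} is zero. Together
with \eqref{recover} this gives
$$
\frac{(\alpha,\eta)}{(\alpha,\xi)}
=\frac{(\gamma-\alpha,\eta)}{(\gamma-\alpha,\xi)}
=\frac{(\gamma,\eta)}{(\gamma,\xi)}\qquad(\eta\in\fa).
$$

\smallskip
(iv) The two strings define submodules $V,V'\subset\fn^-$ for the triple
$e_\alpha,h_\alpha,f_\alpha$. If $\beta+\beta'=\gamma$, then
$f_\beta\otimes f_{\beta'}$ has negative $h_\alpha$-weight, so it lies in
$f_\alpha\cdot(V\otimes V')$. By (i), $s$ vanishes on this subspace.
\end{proof}

\begin{proposition}\label{obtuse}
Distinct weights $\gamma,\gamma'\in\Gamma$ satisfy $(\gamma,\gamma')\le0$.
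\end{proposition}

\begin{proof}
Assume $(\gamma,\gamma')>0$. We first check that $\delta=\gamma-\gamma'$ is
a root. This is clear if $\gamma$ and $\gamma'$ are roots. If, say,
$\gamma$ is not a root, take a simple root $\alpha$ with
$(\alpha,\gamma)>0$. By Lemma~\ref{form}\,(iii), we have
$(\alpha,\gamma')>0$ and
$$
(\gamma-\alpha,\gamma'-\alpha)=(\gamma-\alpha,\gamma')>0 .
$$
Both $\gamma-\alpha$ and $\gamma'-\alpha$ are roots by
Lemma~\ref{form}\,(ii), hence so is their difference $\delta$. By symmetry
we may assume that $\delta$ is positive. Then $\delta\in R$, because
$\delta\in\fa$.

Now choose a simple root $\alpha$ in the support of $\gamma'$ with
$(\alpha,\gamma)>0$, and put $\beta=\gamma'-\alpha$. By
Lemma~\ref{form}\,(ii), $\beta\in R$ is the lowest root of its
$\alpha$-string, so this string lies in $R$. Let $s$ be the form of a
cocycle of weight $\gamma$. Since $\beta+\delta=\gamma-\alpha$, we have
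$s(f_\alpha,[f_\beta,f_\delta])\ne0$. The trilinear form $s(x,[y,z])$ is
alternating by invariance. Therefore $\gamma'=\alpha+\beta$ and
$\alpha+\delta$ are roots, and $s(f_\beta,f_{\alpha+\delta})\ne0$.

By Lemma~\ref{form}\,(iv), the $\alpha$-string through $\delta$ does not
lie in $R$. It consists of positive roots, so it contains a root
$\delta-j\alpha$ of $L$, where $j>0$. This root is orthogonal to $\delta$,
whence $(\alpha,\delta)>0$. Two roots at an acute angle can add up to a
root only in a component of type $G_2$. In this component of rank two, the
positive roots $\gamma'$ and $\delta$ are both orthogonal to
$\delta-j\alpha$, so they are equal. But then the $\alpha$-strings through
$\beta$ and $\delta$ coincide, although only the first one lies in $R$.
\end{proof}

\section{Comparison of two deformations}\label{comparison}

\begin{proposition}\label{difference}
Let $\varphi'\ne\varphi$ be a deformation such that
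$\varphi'_\alpha=\varphi_\alpha$ and
$\varphi'_{2\alpha}=\varphi_{2\alpha}$ for all simple roots $\alpha$. Let
$\gamma$ be a weight of minimal height with
$c=\varphi_\gamma-\varphi'_\gamma\ne0$. Then $c$ is a cocycle,
$\gamma\in\Gamma$, and $(\alpha,\gamma)\le0$ for all $\alpha\in J$.
\end{proposition}

\begin{proof}
In the part of weight $\gamma$ of \eqref{subalgebra}, the non-linear terms
involve only components of smaller height. They are the same for $\varphi$
and $\varphi'$, and subtraction gives \eqref{cocycle}. So $c$ is a cocycle
and $\gamma\in\Gamma$. Assume that $(\alpha,\gamma)>0$ for some
$\alpha\in J$.

We claim that $\alpha'=\gamma-\alpha$ is a simple root. Note that
$\alpha,\alpha'\in\fa$. Thus $\gamma$ is a root by Lemma~\ref{form}\,(iii).
The $\alpha$-string through $\gamma$ starts at $\alpha'$ and
$(\alpha,\gamma)>0$, so $\alpha'(h_\alpha)=-1$. Since $\alpha$ is
orthogonal to the simple roots of $L$, the vectors $e_\alpha,f_\alpha$
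commute with $[\fl,\fl]$. Hence $R\setminus\{\alpha\}$ is a union of
$\alpha$-strings. Take a simple root $\beta$ with $(\beta,\alpha')>0$. It
lies in $R\setminus\{\alpha\}$ and in the support of $\gamma$, so
$s_c(f_\beta,f_{\gamma-\beta})\ne0$. By Lemma~\ref{form}\,(iv) this forces
$\gamma-\beta=\alpha$, that is, $\alpha'=\beta$.

Next we linearize \eqref{subalgebra} at
$\psi=\varphi_\alpha+\varphi_{2\alpha}$. The terms with weights in
$\Z\alpha$ show that $\fh_1=(1+\psi)\fh_0$ is a subalgebra. Put
$d=\sum_j(\varphi-\varphi')_{\alpha'+j\alpha}$. Here the summand with $j=0$
vanishes. Subtracting the terms with weights in $\alpha'+\Z\alpha$ for
$\varphi$ and for $\varphi'$, we obtain
$(1-\psi)([dx,y]+[x,dy])-d[x,y]\in\fh_0$ for $x,y\in\fh_1$. Applying
$1+\psi$ gives
\begin{equation}\label{second}
d[x,y]\equiv[dx,y]+[x,dy]\pmod{\fh_1}\qquad(x,y\in\fh_1).
\end{equation}

Let $F=f+t+qe$ be as in \eqref{F}, let $e',h',f'$ be the triple of
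$\alpha'$, and put $m=-\alpha(h')>0$. The algebra $\fh_1$ contains $F$,
$f'$ and $[f,f']$. Looking at weights, we find
$$
df'\in\C e,\qquad dF\in\C e'+\C[e,e'],\qquad
(dF,f')+(F,df')=s_c(f,f')\ne0 .
$$
These properties and \eqref{second} persist when a multiple of
${\rm ad}\,[e,e']$ is added to $d$, and we have $[[e,e'],f']=me$. After such
a change and a rescaling,
$$
df'=0,\qquad dF=e'+b[e,e']\qquad\text{for some }b\in\C.
$$

Apply \eqref{second} to the two brackets
$$
[F,f']=[f,f']-\alpha'(t)f',\qquad
[F,[f,f']]=qf'-\gamma(t)[f,f'] .
$$
The first gives $d[f,f']\equiv v$, where $v=[dF,f']=h'+bme$. The second then
gives $\gamma(t)v+[F,v]+[dF,[f,f']]\in\fh_1$. Here
\begin{align*}
[F,v]&=-mf-bmh+m\bigl(q+b\alpha(t)\bigr)e,\\
[dF,[f,f']]&=-mf-bmh-bh'.
\end{align*}
Adding $2mF$, we see that
$$
2m(t-bh)+\bigl(\gamma(t)-b\bigr)h'
+m\bigl(3q+b\alpha(t)+b\gamma(t)\bigr)e
$$
belongs to $\fh_1\cap(\fa+\fn)=0$. Evaluate $\gamma$ on the component in
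$\fa$. Since $\gamma(h)=1$ and $\gamma(h')=2-m$, the result is
$(m+2)(\gamma(t)-b)=0$. It follows that $t=bh$. Now $(\xi,t)=0$ yields
$b=0$ and $t=0$, and the coefficient of $e$ yields $q=0$. This contradicts
$\alpha\in J$.
\end{proof}

\begin{example}
Let $G={\rm SL}_3$, $H={\rm SO}_3$ and $\xi=\alpha_1+\alpha_2$. Then
$J=\{\alpha_1,\alpha_2\}$. The assignment
$f_{\alpha_1}\mapsto e_{\alpha_2}$, $f_{\alpha_2}\mapsto e_{\alpha_1}$
extends to a cocycle of weight $\alpha_1+\alpha_2$, so $J\cup\Gamma$ is
linearly dependent. The last assertion of Proposition~\ref{difference}
serves to discard such weights.
\end{example}

\section{The canonical real structure}\label{canonical}

\begin{theorem}\label{stable}
Every spherical subgroup of $G$ has a conjugate $H$ such that
$\sigma(H)=H$ and $BH$ is open in $G$.
\end{theorem}

\begin{proof}
Extend $\sigma$ to $G\times\C^*$ by complex conjugation. If the theorem
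holds for a subgroup of $G\times\C^*$, then it holds for the projection of
this subgroup to $G$. By Proposition~\ref{local}, we may therefore assume
that $H$ is adapted to some $\xi$. With the notation of the previous
sections, put
$$
\Sigma=J\cup\{\gamma\in\Gamma\mid(\alpha,\gamma)\le0
\text{ for all }\alpha\in J\}.
$$
By Proposition~\ref{obtuse}, distinct elements of $\Sigma$ have
non-positive scalar products. They all lie in the half-space
$(\,\cdot\,,\xi)>0$, so they are linearly independent. Thus the homomorphism
$T\to(\C^*)^\Sigma$ is onto.

For each $\gamma\in\Sigma\setminus J$ pick a simple root $\alpha$ with
$(\alpha,\gamma)>0$, and consider the linear form
$k_\gamma(c)=s_c(f_\alpha,f_{\gamma-\alpha})$ on $M$. It depends only on the
component of weight $\gamma$. Conjugating $H$ by a suitable element of $T$
and using Lemma~\ref{rankone}, we arrange that
\smallbreak
(a) $\varphi_\alpha$ and $\varphi_{2\alpha}$ commute with $\sigma$ for all
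simple roots $\alpha$;

(b) $k_\gamma(\varphi)$ is real for all $\gamma\in\Sigma\setminus J$.
\smallbreak

The map $\varphi'=\sigma\varphi\sigma$ is a deformation, with graph
$\sigma(\fh)$ and components $\sigma\varphi_\gamma\sigma$. Suppose
$\varphi'\ne\varphi$. By (a) and Proposition~\ref{difference},
$c=\varphi_\gamma-\varphi'_\gamma$ is a cocycle for some
$\gamma\in\Sigma\setminus J$. By (b),
$$
k_\gamma(c)=k_\gamma(\varphi)-\overline{k_\gamma(\varphi)}=0,
$$
which contradicts Lemma~\ref{form}\,(ii). Hence $\sigma(\fh)=\fh$, and the
identity component $H^\circ$ is $\sigma$-stable.

For $g\in H$ the open sets $BH^\circ$ and $BgH^\circ=BH^\circ g$ meet, so
$H=(B\cap H)H^\circ$. Moreover, $B\cap H\subset L\cap H=(T\cap H)(L,L)$.
Thus $H=(T\cap H)H^\circ$, and both factors are $\sigma$-stable.
\end{proof}

The remaining two deductions are formal and follow \cite{ACF}.

\begin{theorem}\label{homogeneous}
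Let $H\subset G$ be a spherical subgroup.
\smallbreak\noindent
{\rm(i)}\enspace There is $a\in G$ with $\sigma(H)=aHa^{-1}$. For every such
$a$, the map $\mu_a(gH)=\sigma(g)aH$ is a $\sigma$-equivariant
anti-holomorphic diffeomorphism of $G/H$. For a suitable $a$ it is a real
structure.
\smallbreak\noindent
{\rm(ii)}\enspace If $H$ is self-normalizing, then $\mu_a$ does not depend
on $a$ and is the only $\sigma$-equivariant real structure on $G/H$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{stable}, some conjugate $u^{-1}Hu$ is $\sigma$-stable.
Then $a=\sigma(u)u^{-1}$ satisfies $\sigma(H)=aHa^{-1}$ and $\sigma(a)a=1$.
Whenever the first equality holds, $\mu_a$ is the composite of the
anti-holomorphic isomorphism $G/H\to G/\sigma(H)$ induced by $\sigma$ with
a $G$-isomorphism $G/\sigma(H)\to G/H$. The second equality makes $\mu_a$
an involution.

\smallskip
(ii) Two $\sigma$-equivariant bijections of $G/H$ differ by a
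$G$-equivariant one, that is, by an element of $N_G(H)/H$. This group is
trivial.
\end{proof}

\begin{theorem}\label{wonderful}
Let $\iota:G/H\to X$ be a wonderful embedding of a spherical homogeneous
space. Then $X$ has a $\sigma$-equivariant real structure. If $H$ is
self-normalizing, this structure is unique.
\end{theorem}

\begin{proof}
Let $\mu_a$ be a real structure given by Theorem~\ref{homogeneous}. Let
$g\in G$ act on $\bar X$ as $\sigma(g)$ acts on $X$. Then
$\iota\circ\mu_a:G/H\to\bar X$ is a regular equivariant map and a wonderful
embedding. Proposition~\ref{unique} provides a $G$-isomorphism
$\mu:X\to\bar X$ extending $\mu_a$. As a self-map of $X$, it is
$\sigma$-equivariant, and it is an involution because $G/H$ is dense.

Any $\sigma$-equivariant real structure on $X$ preserves the open orbit and
is determined by its restriction to it. So uniqueness follows from
Theorem~\ref{homogeneous}\,(ii).
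\end{proof}

\appendix

\section{Local structure}

The following statement and its proof are a version of the local structure
theorem of \cite{BLV}. We use two general facts about a connected linear
algebraic group. Its Picard group is finite, and every regular function
without zeros on it is a scalar multiple of a character.

\begin{proposition}\label{local}
Every spherical subgroup $H\subset G$ has a character $\chi$ such that the
subgroup $\{(h,\chi(h)^{-1})\mid h\in H\}$ of $G\times\C^*$ is conjugate to
one adapted to a dominant weight.
\end{proposition}

\begin{proof}
We may assume that $BH$ is open. Let $P\supset B$ be the stabilizer of $BH$
under left translations. The orbit $BH/H$ of the solvable group $B$ is
affine, so its complement in $G/H$ is a divisor, possibly empty. Hence
$G\setminus BH$ is the zero set of some $p\in\C[G]$. The function
$(g,h)\mapsto p(gh)$ on $P\times H^\circ$ has no zeros and $PH^\circ$ is
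dense, so $p$ is an eigenfunction of $P\times H^\circ$. Replace $p$ by the
product of its right translates by representatives of $H/H^\circ$, and
normalize it by $p(1)=1$. Then
$$
p(gxh)=\xi(g)^{-1}p(x)\chi(h)\qquad(g\in P,\ x\in G,\ h\in H)
$$
for some characters $\xi$ of $P$ and $\chi$ of $H$. Pass to $G\times\C^*$,
to the subgroup in the statement, and to the function $zp(x)$, keeping the
same notation. We now have $\chi=1$.

The function $p$ is a highest weight vector of weight $\xi$ in $\C[G]$, and
$P$ is the full stabilizer of the line $\C p$. So $\xi$ is dominant and
$P=LB$, where $L$ is the centralizer of $\xi$. Let $\eta\in\fg$ be dual to
the differential of $-p$ at $1$. Then $\eta$ is orthogonal to $\fh$ and
fixed by $P\cap H$, and $\eta-\xi$ is orthogonal to $\fp$. Thus
$\eta\in\xi+\fn={\rm Ad}(N)\xi$, where $N$ is the unipotent radical of $P$.
After conjugating $H$ by an element of $N$, we have $(\xi,\fh)=0$ and
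$P\cap H\subset L$, while $PH=BH$ is still open.

The equality $PH=BH$ gives $P=B(P\cap H)$. So $B\cap L$ is transitive on
$Z=L/(L\cap H)$, and $Z$ is affine. A highest weight vector of $\C[Z]$ has
no zeros, hence is a multiple of a character of $L$. Therefore $(L,L)$ acts
trivially on $\C[Z]$ and on $Z$, which means that $(L,L)\subset H$.
\end{proof}

\end{document}
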